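\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cm}{\mathcal M}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title[Demazure modules of arbitrary level]{Demazure modules of arbitrary level: classical decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\lie g=\lie{sl}_{n+1}$ we express the graded multiplicities of every $\lie g$-stable Demazure module, of any level and any dominant weight, as numbers of lattice points in explicit convex polytopes indexed by multipartitions. Barth and Kus obtained such a formula for the modules of level two that come from prime objects of the Hernandez--Leclerc category. We deduce ours from a theorem, valid in all simply-laced types, on local Weyl modules truncated by linear inequalities. The proof identifies rigged configurations with affine Mirkovi\'c--Vilonen polytopes, whose support functions then become ultradiscrete tau functions.
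\end{abstract}

\maketitle

\section{Introduction}
Many finite-dimensional representations of a quantum affine algebra degenerate to graded modules for the current algebra $\lie g[t]$, and the degeneration preserves the multiplicities for the subalgebra of finite type. These graded limits are often $\lie g$-stable Demazure modules $D(\ell,\lambda)$, indexed by a level $\ell$ and a dominant weight $\lambda$. In simply-laced type the local Weyl modules $W(\lambda)$ are the modules of level one, and the Kirillov--Reshetikhin modules are the $D(\ell,\ell\varpi_a)$ \cite{FL07}. For $\lie{sl}_{n+1}$, the modules $D(2,\lambda)$ with $\lambda$ a sum of distinct fundamental weights are graded limits of prime objects in the category of Hernandez and Leclerc \cite{BCM18,HL10}.

The graded multiplicities of a fusion product of Kirillov--Reshetikhin modules are given by a fermionic formula, that is, by a count of rigged configurations \cite{AK07,DFK08,KR88}; see also \cite{N12}. This covers level one and the weights divisible by $\ell$. Barth and Kus \cite{BK} treated the prime modules of level two just mentioned, by adding one linear inequality on the riggings for each pair of consecutive nodes in the support of $\lambda$. Characters of level two were also expressed through Macdonald polynomials in \cite{BCSW21}. For general $(\ell,\lambda)$ there are positive rules of a different nature, given by the path model \cite{Li94} and, in type $A$, by katabolism \cite{BMP24}. We know of no formula of fermionic type in that generality.

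Our main result, Theorem~\ref{main}, is such a formula for $\lie{sl}_{n+1}$, with no restriction on $\ell$ or $\lambda$. The polytopes are cut out by at most $\ell$ explicit inequalities for each chain of rows at consecutive nodes, and they specialize to those of \cite{BK}. The theorem rests on Theorem~\ref{trunc}, which holds in every simply-laced type and decomposes the largest quotient of $W(\lambda)$ whose weights and grades obey any given system of linear inequalities. It also yields polytopes for the modules $M_{\boldsymbol\xi,\lambda}$ of \cite{BK} whenever $\boldsymbol\xi$ describes an alcove. In types $D$ and $E$ it singles out the rigged configurations belonging to any $D(\ell,\lambda)$, but there we do not obtain explicit polytopes for all Demazure modules. The modules $M_{\boldsymbol\xi,\lambda}$ with general $\boldsymbol\xi$ also remain open; Remark~\ref{limits} explains both limitations.

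We do not use the dual functional realization. Instead we show in Theorem~\ref{bij} that rigged configurations parametrize affine Mirkovi\'c--Vilonen (MV) polytopes \cite{BKT14,Kam10}, and we work with the dual semicanonical basis. At integral points the support function of the polytope is a maximum over subconfigurations. Maxima of this kind are the ultradiscrete tau functions of Kuniba, Sakamoto and Yamada \cite{KSY07}, and our bijection in rank one is close to their description of the Kerov--Kirillov--Reshetikhin bijection and to the particle description of the Andrews--Gordon identities \cite{W97}. The use of planar flows to prove tropical Pl\"ucker relations follows \cite{DKK09}. Modified bounds on riggings were used for level-restricted and unrestricted Kostka polynomials in \cite{S06,SS01}, and the numbers $Z_j$ of Section~\ref{rankone} occur in the monomial bases of \cite{CV15}.

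\textit{Organization of the paper:} Section~\ref{section2} fixes notation and defines the truncations. The results are stated in Section~\ref{section3}. Section~\ref{section4} relates rigged configurations to MV polytopes, and Section~\ref{section5} applies this to truncated Weyl modules. Section~\ref{section6} contains the proof of the main theorem.

\section{Weyl modules, Demazure modules and truncations}\label{section2}
\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra of simply-laced type with nodes $I=\{1,\dots,n\}$, and put $\lie b=\lie h\oplus\lie n^+$. The symbols $R^+,Q,Q^+,P,P^+,\alpha_a,\varpi_a$ have their usual meaning, and all roots have square length $2$. Let $E=P\otimes\mathbb R$, with closed dominant chamber $E^+$. We write $\omega_a=(\omega,\alpha_a)$ for $\omega\in E$, and $(k)_+=\max(k,0)$. For $\lie{sl}_{n+1}$ we represent weights by vectors in $\bz^{n+1}$, with $\alpha_a=\epsilon_a-\epsilon_{a+1}$.

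Put $\bu^-=\bu(\lie n^-[t])$, $x_{\alpha,k}=x^-_\alpha\otimes t^k$ and $x_{a,k}=x_{\alpha_a,k}$. An element of $\bu(\lie g[t])$ of weight $-\gamma$ and grade $d$ is said to have \emph{bidegree} $(\gamma,d)$. Each $\omega\in E$ defines a linear form on bidegrees,
$$f_\omega(\gamma,d)=d-(\omega,\gamma).$$

\subsection{}
For $\lambda\in P^+$, the local Weyl module $W(\lambda)$ is generated by a vector $w_\lambda$ of weight $\lambda$ and grade zero, which is killed by $\lie n^+[t]$, by $t\lie h[t]$ and by the $x_{a,0}^{\lambda_a+1}$. A graded quotient $V$ of $W(\lambda)$ has components $V_{\gamma,d}=\bu^-_{\gamma,d}w_\lambda$, and its graded multiplicities are
$$[V:V(\lambda-\gamma)]_q=\sum_d\dim(V/\lie n^-V)_{\gamma,d}\,q^d.$$
Let $\max_Vf_\omega$ be the maximum of $f_\omega$ over the bidegrees occurring in $V$. For $w$ in the Weyl group,
\begin{equation}\label{winv}
\max\nolimits_V f_{w\omega}=\max\nolimits_V f_\omega+(\omega-w\omega,\lambda).
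\end{equation}

The Demazure module $D(\ell,\lambda)$ is the $\lie g[t]$-module generated by an extremal vector of weight $\hat\lambda=\lambda+\ell\Lambda_0$ in an integrable highest weight module $L$ of level $\ell$. Write $(\lambda,\alpha)=\ell(s_\alpha-1)+m_\alpha$ with $1\le m_\alpha\le\ell$. By \cite[Theorem 2]{CV15}, $D(\ell,\lambda)$ is the quotient of $W(\lambda)$ by the relations
\begin{equation}\label{rel}
x_{\alpha,s_\alpha}w_\lambda=0,\qquad x_{\alpha,s_\alpha-1}^{m_\alpha+1}w_\lambda=0\ \ (s_\alpha\ge2),\qquad \alpha\in R^+.
\end{equation}

\subsection{}
Let $\phi:E^+\to\mathbb R_{\ge0}\cup\{\infty\}$ be any function. The \emph{truncation} $W(\lambda;\phi)$ is the largest graded quotient $V$ of $W(\lambda)$ with $\max_Vf_\omega\le\phi(\omega)$ for all $\omega\in E^+$. Let $\mathcal I(\omega,m)$ be the left ideal of $\bu^-$ generated by the components on which $f_\omega>m$. If $\omega$ is dominant, the action of $\lie b[t]$ does not decrease $f_\omega$. Hence
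\begin{equation}\label{ideal}
W(\lambda;\phi)=W(\lambda)\Big/\sum_{\omega\in E^+}\mathcal I(\omega,\phi(\omega))w_\lambda .
\end{equation}

\begin{lem}\label{parab}
We have $D(\ell,\lambda)=W(\lambda;\phi)$ for $\phi(\omega)=|\lambda-\ell\omega|^2/2\ell$.
\end{lem}
\begin{proof}
A bidegree satisfies $f_\omega\le|\lambda-\ell\omega|^2/2\ell$ for all $\omega\in E$ if and only if $|\lambda-\gamma|^2+2\ell d\le|\lambda|^2$. By \eqref{winv}, it suffices to test dominant $\omega$ on a module. The weights of $L$ satisfy the last inequality \cite[Proposition 11.4]{Kac}, and the bidegrees of the relations \eqref{rel} violate it.
\end{proof}

\section{The main results}\label{section3}
\subsection{}
Let $\bmu=(\mu_1,\dots,\mu_n)$ be a multipartition, viewed as the set of its rows. A row $s$ has a node $a(s)$ and a length $r(s)\ge1$. For a set $S$ of rows put
$$\gamma_r(S)=\sum_{s\in S,\ r(s)\ge r}\alpha_{a(s)},\qquad \gamma(S)=\sum_{r\ge1}\gamma_r(S),\qquad e(S)=\frac12\sum_{r\ge1}|\gamma_r(S)|^2 .$$
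Fix $\lambda\in P^+$. The vacancy number of $s$ is $P^\lambda_s=\lambda_{a(s)}-\sum_{r\le r(s)}(\alpha_{a(s)},\gamma_r(\bmu))$. Let $\mathcal P_{\bmu}^\lambda$ be the polytope of all $(x_s)_{s\in\bmu}$ such that
$$0\le x_s\le P_s^\lambda,$$
and such that the $x_s$ decrease weakly along each block of equal rows of each $\mu_a$. Its lattice points are the \emph{rigged configurations} of shape $\bmu$. We define the affine functions
\begin{equation}\label{dS}
d(S)=\sum_{s\in S}(\lambda_{a(s)}-x_s)-e(S),\qquad f_\omega(S)=d(S)-(\omega,\gamma(S)),
\end{equation}
and call $d(\bmu)$ the grade of the rigged configuration.

We shall use the fermionic formula of level one at $q=1$:
\begin{equation}\label{levelone}
[W(\lambda):V(\lambda-\gamma)]_{q=1}=\sum_{\gamma(\bmu)=\gamma}\#\{\text{lattice points of }\mathcal P^\lambda_{\bmu}\}.
\end{equation}
It holds because $W(\lambda)$ is a fusion product of fundamental Kirillov--Reshetikhin modules \cite{FL07}, whose multiplicities are known from \cite{AK07,DFK08}. The usual formulation asks for non-negative vacancy numbers at all lengths. This is equivalent to ours, since the vacancy number at node $a$ is concave between consecutive row lengths of $\mu_a$ and non-decreasing after the last one.

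\subsection{}
Let $\lie g=\lie{sl}_{n+1}$. A \emph{chain} on $[i,j]$ is a set of rows $s_i,\dots,s_j$ with $s_a$ in $\mu_a$. An \emph{$\ell$-division} of $\lambda$ is a pair $(\theta,\rho)\in P\times\{0,\dots,\ell-1\}^{n+1}$ with
$$\lambda_a=\ell\theta_a+\rho_a-\rho_{a+1}\qquad(1\le a\le n).$$
Any one entry of $\rho$ can be prescribed, and it determines the pair. So there are $\ell$ divisions, and $\theta$ is always dominant.

\begin{thm}\label{main}
Let $\lie g=\lie{sl}_{n+1}$, $\ell\ge1$, $\lambda\in P^+$ and $\gamma\in Q^+$. The coefficient of $q^d$ in $[D(\ell,\lambda):V(\lambda-\gamma)]_q$ is the sum, over all $\bmu$ with $\gamma(\bmu)=\gamma$, of the number of lattice points in the following polytope. It consists of the points of $\mathcal P^\lambda_{\bmu}$ with $d(\bmu)=d$ such that
\begin{equation}\label{chain}
\sum_{a=i}^jx_{s_a}\ \ge\ \sum_{a=i}^j(\lambda_a-\theta_ar_a)-\min(r_i,\rho_i)-\sum_{a=i}^{j-1}(r_{a+1}-r_a)_++(r_j+\rho_{j+1}-\ell)_+
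\end{equation}
for every chain $s_i,\dots,s_j$, with lengths $r_i,\dots,r_j$, and every $\ell$-division $(\theta,\rho)$ of $\lambda$ with $\theta_i+\dots+\theta_j>0$.
\end{thm}

In level two most of these inequalities are redundant.

\begin{cor}\label{leveltwo}
Let $\ell=2$, and let $i_1<\dots<i_k$ be the nodes at which $\lambda_a$ is odd. Then \eqref{chain} can be replaced by the following conditions on rows of length one. Each such row of $\mu_a$ has $x_s\ge\lfloor\lambda_a/2\rfloor$, and each chain of such rows on $[i_j,i_{j+1}]$ has
$$\sum_{a=i_j}^{i_{j+1}}x_{s_a}\ge\frac12\sum_{a=i_j}^{i_{j+1}}\lambda_a .$$
\end{cor}

If all $\lambda_a\le1$, this is \cite[Theorem 4]{BK}. The coordinates $C_{d,r,i}$ used there are the consecutive differences of the riggings in a block, the last coordinate being the smallest rigging.

\begin{example}
Take $n=2$, $\lambda=3\varpi_1+3\varpi_2$ and $\gamma=2\alpha_1+2\alpha_2$. In level one the shape $((2),(2))$ contributes $q^2(1+q)^2$, the two mixed shapes contribute $q^4(1+q)$ each, and $((1,1),(1,1))$ contributes $q^4(1+q+q^2)^2$. For $\ell=2$ only the first shape survives, with all four riggings $(x_1,x_2)\in\{0,1\}^2$. For $\ell=3,4$ only $x_1=x_2=1$ remains, and the multiplicity is $q^2$. For instance, the $4$-division $(\varpi_1,(2,3,0))$ gives $x_1+x_2\ge2$. The $5$-division $(\varpi_1,(1,3,0))$ gives $x_1+x_2\ge3$, and the multiplicity in level five is zero.
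\end{example}

\subsection{}
Now let $\lie g$ be of any simply-laced type. In Theorem~\ref{bij} we attach to each rigged configuration $\bb$ a convex piecewise linear function $\tau_\bb$ on $E$, with $\tau_\bb(\theta)=\max_Sf_\theta(S)$ for $\theta\in P$.

\begin{thm}\label{trunc}
For every $\phi$, the coefficient of $q^d$ in $[W(\lambda;\phi):V(\lambda-\gamma)]_q$ is the number of rigged configurations $\bb$ of grade $d$, with $\gamma(\bmu)=\gamma$, such that $\tau_\bb\le\phi$ on $E^+$. If $\phi$ is infinite outside $P^+$, these are the lattice points of grade $d$ in the subpolytopes of the $\mathcal P_{\bmu}^\lambda$ defined by
$$d(S)\le\inf_{\theta\in P^+}\big(\phi(\theta)+(\theta,\gamma(S))\big)\qquad\text{for all }S\subseteq\bmu .$$
\end{thm}

By Lemma~\ref{parab}, in every simply-laced type $D(\ell,\lambda)$ is therefore counted by the rigged configurations with $\tau_\bb(\omega)\le|\lambda-\ell\omega|^2/2\ell$ on $E^+$.

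\subsection{}
Following \cite{BK}, let $M_{\boldsymbol\xi,\lambda}$ be the quotient of $W(\lambda)$ by the relations $x_{\alpha,\xi_\alpha}w_\lambda=0$, $\alpha\in R^+$.

\begin{cor}\label{alcove}
Let $\lie g=\lie{sl}_{n+1}$, and suppose that the inequalities $\xi_\alpha-1<(\omega,\alpha)<\xi_\alpha$ define an alcove $A\subset E^+$. For every $\lambda\in P^+$, the graded multiplicities of $M_{\boldsymbol\xi,\lambda}$ count the lattice points of the $\mathcal P^\lambda_{\bmu}$ that satisfy $f_\theta(C)\le0$ for all chains $C$ and all vertices $\theta$ of $A$.
\end{cor}

By \cite{Shi87}, the hypothesis means that $\xi_\alpha\ge1$ and $\xi_\alpha+\xi_\beta-1\le\xi_{\alpha+\beta}\le\xi_\alpha+\xi_\beta$ whenever $\alpha,\beta,\alpha+\beta\in R^+$.

\subsection{}
\begin{rem}\label{limits}
In types $D$ and $E$ some vertices of alcoves lie outside $P$. There $\tau_\bb$ can be computed by Lusztig's piecewise linear moves, but we have no closed formula for it.

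For general $\boldsymbol\xi$ the module $M_{\boldsymbol\xi,\lambda}$ need not be a truncation. Take $\lie{sl}_3$, $\boldsymbol\xi=(2,2,2)$, $\lambda=2\varpi_1+2\varpi_2$ and $\gamma=\alpha_1+\alpha_2$. The module is bounded above by the PBW theorem and maps onto the fusion product of two adjoint modules. So it has the bidegrees $(\alpha_a,0)$ and $(\alpha_a,1)$, and contains $V(\lambda-\gamma)$ with multiplicity $q+q^2$. By \eqref{ideal}, a truncation having these bidegrees and $(\gamma,2)$ keeps both copies of $V(\lambda-\gamma)$ that $W(\lambda)$ has in grade two.
\end{rem}

\section{Rigged configurations and MV polytopes}\label{section4}
\subsection{}
The walls $H_{\alpha,k}=\{\omega:(\omega,\alpha)=k\}$, with $\alpha\in R^+$ and $k\in\bz$, cut $E$ into alcoves. An alcove $A'$ is \emph{below} $A$ if $A'$ lies on the side $(\omega,\alpha)<k$ of every wall separating them. A gallery is \emph{descending} if each step goes to a lower alcove. It is \emph{complete} if moreover it is indexed by $\bz$ and crosses every wall. Let $A_0$ be the fundamental alcove and $A_-=-A_0$. The closed alcoves above $A_-$ fill the region
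$$\mathcal R=\{\omega:(\omega,\alpha)\ge-1\text{ for all }\alpha\in R^+\}.$$

Consider a continuous function which is affine on alcoves. On passing downwards through a facet in $H_{\alpha,k}$, its affine expression increases by $c\,f_\omega(\alpha,k)$ for some number $c$, the \emph{bend}. Around a codimension two face of type $A_2$ there are two descending galleries, with bends $(c_1,c_2,c_3)$ and $(c'_1,c'_2,c'_3)$; the middle root is the sum of the other two. We say that the function \emph{obeys Lusztig's rules} if all bends lie in $\bz_+$ and
\begin{equation}\label{tp}
c'_2=\min(c_1,c_3)
\end{equation}
at every such face. By continuity, \eqref{tp} determines all $c_i'$ and is symmetric in the two galleries.

The algebra $\hat{\lie n}=\lie n^-\oplus t\lie g[t]$ is a nilpotent half of the affine Lie algebra, and $A_-$ corresponds to its fundamental chamber. We need the following known facts.

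\begin{prop}\label{known}
The graded dual of $\bu(\hat{\lie n})$ has a homogeneous basis $\mathbf B$, and each $g\in\mathbf B$ has a polytope $\operatorname{Pol}(g)\subset E\times\mathbb R$, with the following properties. Put $h_g(\omega)=\max_{\operatorname{Pol}(g)}f_\omega$.
\begin{enumerate}
\item If the bidegree of $u$ is not in $\operatorname{Pol}(g)$, then $g$ vanishes on $\bu(\hat{\lie n})u$.
\item The function $h_g$ obeys Lusztig's rules on $\mathcal R$, and on $A_-$ it is $f_\omega$ of the bidegree of $g$. For a descending gallery with $N$ steps from $A$ to $A_-$, taking bends is a bijection from $\{g:h_g|_A=0\}$ onto $\bz_+^N$.
\item The annihilator of each left ideal $\bu(\hat{\lie n})x_{a,0}^m$ is spanned by a subset of $\mathbf B$.
\end{enumerate}
\end{prop}

Here $\mathbf B$ is the dual of Lusztig's semicanonical basis \cite{Lu00}. The value of $g$ on a word in the Chevalley generators is the Euler characteristic of a variety of composition series of a generic module over the preprojective algebra, the rightmost letters corresponding to submodules. The polytope is the convex hull of the dimension vectors of the submodules, which gives (1). Part (3) is in \cite[Section 3]{Lu00}. Part (2) is \cite[Sections 1.5, 1.7 and 1.8]{BKT14}, applied to a convex order beginning with the walls of the gallery, read upwards from $A_-$.

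\subsection{}
Let $\cm$ be the set of functions $\tau$ on $E$ which obey Lusztig's rules, have finitely many affine pieces and vanish on a translate of $E^+$. Such a function is convex, hence the maximum of its pieces $f_\omega(\gamma',d')$. We call $\gamma'$ the \emph{slope} of the piece.

\begin{lem}\label{gallery}
\begin{enumerate}
\item A function obeying Lusztig's rules is determined on all alcoves below $A$ and above $A'$ by its restriction to $A$ and its bends along one descending gallery from $A$ to $A'$.
\item Taking bends along a complete gallery is a bijection from $\cm$ onto the finitely supported families $(c_{\alpha,k})$ in $\bz_+$.
\end{enumerate}
\end{lem}
\begin{proof}
Descending galleries are minimal, so any two from $A$ to $A'$ are related by braid moves. Each move determines the new bends from the old ones. This proves (1), and also injectivity in (2), because the intervals between alcoves of a complete gallery exhaust $E$.

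For surjectivity it suffices, by (1), to construct the function on each such interval. Translate the interval into $\mathcal R$ by an element of $P$, prolong the gallery to $A_-$, and apply Proposition~\ref{known}(2). The resulting function on $E$ is convex, and its slopes lie between $0$ and $\sum c_{\alpha,k}\alpha$. So it has finitely many pieces.
\end{proof}

On a translate of $-E^+$ the function $\tau$ equals $f_\omega(\gamma,d)$, where $(\gamma,d)=\sum c_{\alpha,k}(\alpha,k)$. We call this the bidegree of $\tau$. The rule \eqref{tp} is invariant under reversal of galleries, so $\cm$ has the involution
$$\tau^*(\omega)=\tau(-\omega)-f_{-\omega}(\gamma,d).$$

\subsection{}
\begin{lem}\label{box}
If $\tau\in\cm$ has bidegree $(\gamma,d)$, the convex hull of its slopes is the box $\{\gamma':0\le\gamma'\le\gamma\}$.
\end{lem}
\begin{proof}
Take an edge of the hull, and $\eta\in E$ such that $(\eta,\cdot)$ attains its minimum exactly on that edge. On any fixed ball translated by a large multiple of $\eta$, the function $\tau$ is the maximum of the pieces with slope on the edge. This maximum bends only along hyperplanes orthogonal to the edge, and along at least one. Hence the edge is parallel to a root $\beta\in R^+$. Moreover, there are arbitrarily large balls centred on a wall $H_{\beta,k}$ in which that wall has positive bend and the walls of all other roots have bend zero.

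If $\beta$ is a sum of two positive roots, such a ball meets a face of type $A_2$ with middle wall $H_{\beta,k}$, contradicting \eqref{tp}. So all edges are parallel to simple roots, and the hull is a box. Its extreme corners are $0$ and $\gamma$.
\end{proof}

\subsection{}
For $J\subseteq I$ define $\cm_J$ by means of the root subsystem $J$. Let $K,J\subseteq I$ be disjoint, and let $\gamma_K$ be the part of $\gamma$ supported on $K$. Take the maximum of the pieces of $\tau$ whose slope differs from $\gamma_K$ only on $J$, and subtract the piece of slope $\gamma_K$. We denote the result by $\tau[K,J]$.

By Lemma~\ref{box}, this maximum equals $\tau(\omega)$ whenever $\omega_a\le-N$ for $a\in K$ and $\omega_a\ge N$ for $a\notin K\cup J$, where $N$ exceeds all differences of constant terms of pieces. Choosing these coordinates generically shows that $\tau[K,J]\in\cm_J$. Clearly $\tau[K,J][K',J']=\tau[K\cup K',J']$.

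\begin{lem}\label{param}
For every ordering $a_1,\dots,a_n$ of $I$, the map
$$\tau\longmapsto\big(\tau[\{a_1,\dots,a_{i-1}\},a_i]\big)_{1\le i\le n}$$
is a bijection from $\cm$ onto $\prod_a\cm_{\{a\}}$. The bidegree of $\tau$ is the sum of the bidegrees of the entries.
\end{lem}
\begin{proof}
Start at a generic point with large coordinates. Lower $\omega_{a_1}$ to a generic, very negative value, then lower $\omega_{a_2}$, and so on. Call this the \emph{standard path}, and extend its gallery to a complete one. If the path is large enough for a given $\tau$, the bends on its $i$-th leg are those of the $i$-th entry, on the walls of $\alpha_{a_i}$, and all other bends vanish. Lemma~\ref{gallery} gives injectivity and the statement on bidegrees.

Conversely, given the entries, prescribe their bends in this way on a large path. The pieces of the resulting $\tau$ on the $i$-th leg have slopes running through a whole edge of the box. The maximum of all pieces with slope on that edge lies between the maximum of these pieces and $\tau$, so it agrees with $\tau$ on the leg. Both extreme slopes are reached on the leg. Hence the $i$-th entry of $\tau$ is the given one.
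\end{proof}

\subsection{}\label{rankone}
A \emph{labelled configuration} $\bb$ is a multipartition with an arbitrary integer $z_s$ on each row, up to permutations of equal rows at the same node. Rigged configurations are examples, with $z_s=\lambda_{a(s)}-x_s$. Extending \eqref{dS}, put $d(S)=\sum_{s\in S}z_s-e(S)$ and
$$F_\bb(\theta)=\max_{S\subseteq\bmu}f_\theta(S)\qquad(\theta\in P).$$
The bidegree of $\bb$ is $(\gamma,d)=(\gamma(\bmu),d(\bmu))$. Let $\bb^*$ have the same rows and the labels
$$z_s^*=\sum_{r\le r(s)}(\alpha_{a(s)},\gamma_r(\bmu))-z_s .$$
The rigged configurations are exactly the $\bb$ with $z_s\le\lambda_{a(s)}$ and $z^*_s\le0$ for all $s$. Expanding $e(\bmu\setminus S)$ gives $d_{\bb^*}(S)=d_\bb(\bmu\setminus S)-d$. Hence
\begin{equation}\label{Fdual}
F_{\bb^*}(\theta)=F_\bb(-\theta)-f_{-\theta}(\gamma,d).
\end{equation}

In rank one, the elements of $\cm$ are the functions $\tau(k)=\sum_jc_j(j-k)_+$ of $k=\omega_1$. Put
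$$L_j=c_j+c_{j+1},\qquad D_j=\tau(j)-\tau(j+2),$$
$$Z_j=D_j+(j+1)L_j=(j+1)c_j+(j+2)c_{j+1}+2\sum_{i\ge j+2}c_i .$$

\begin{lem}\label{sl2}
In rank one, $\bb\mapsto F_\bb$ is a bijection onto $\cm$ preserving bidegrees. Every label of $\bb$ is at most $Z=\max_{j\ge0}Z_j$.
\end{lem}
\begin{proof}
The function $F_\bb$ is convex and integer valued on $\bz$, so it defines an element of $\cm$ of the same bidegree. Given $\tau\ne0$, put $L=\max_j L_j$. By induction on $\sum c_j$ we construct a preimage with rows of length at most $L$ and labels at most $Z$. Since $D_{j-1}-D_j=L_j$, the sequence $D_j+(j+1)L$ is non-decreasing.

Choose $k$ with $L_k=L$, so that $c_{k-1}\le c_{k+1}$ and $c_{k+2}\le c_k$. Define $\tau'$ by $c'_j=c_{j-2}$ for $j\le k+1$ and $c'_j=c_j$ for $j\ge k+2$. Then $L'_j\le L$ for all $j$, and $L'_j\le L_j$ for $j\ge k+1$. Let $\bb'$ be the preimage of $\tau'$, and add a row of length $L$ with label $z=Z_k$. The new configuration $\bb$ has
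$$F_\bb(j)=\max\big\{\tau'(j),\ z-(j+1)L+\tau'(j+2)\big\}.$$
Direct calculation shows that $\tau(j)$ is the first term for $j\ge k+1$ and the second for $j\le k$. The first term exceeds the second by $D'_j+(j+1)L-z$. This is non-decreasing in $j$, equals $c_{k-1}-c_{k+1}\le0$ at $j=k$, and equals $c_k-c_{k+2}\ge0$ at $j=k+1$. Hence $F_\bb=\tau$.

If $k\ge0$ then $z\le Z$, and if $k<0$ then $z=D_k+(k+1)L\le D_{-1}=Z_0$. For $0\le j\le k$ we have $Z'_j\le D'_j+(j+1)L\le z$. For $j\ge\max(0,k+1)$ we have $D_j'=D_j$, so $Z'_j\le Z_j$. Thus all labels are at most $Z$.

It remains to prove injectivity. Adding $r(s)$ to every label translates $\tau$ by one, so we may suppose that $c_j=0$ for $j\le0$. By \eqref{Fdual} this condition says that $F_{\bb^*}(-1)=0$. It is equivalent to $z_s^*\le0$ for all $s$, because $e(S)\ge\sum_{s\in S}r(s)$, with equality for single rows. As $d=e(\bmu)-\sum_s z_s^*$, these configurations and these functions are counted by the two sides of Hall's identity \cite{H38}
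$$\sum_{\mu\vdash m}\frac{q^{e(\mu)}}{\prod_r(q;q)_{m_r(\mu)}}=\frac{q^m}{(q;q)_m},$$
where $m_r(\mu)$ is the number of rows of length $r$. A surjection between finite sets of equal size is bijective.
\end{proof}

From now on we identify $\cm_{\{a\}}$ with labelled partitions. If $\pi$ is a labelled partition and $U$ a collection of rows, $\pi+U$ denotes $\pi$ with each label $z_s$ increased by $\sum_{s'\in U}\min(r(s),r(s'))$. We write $\bb_a$ for the labelled partition of $\bb$ at the node $a$.

\subsection{}\label{flows}
Let $\lie g=\lie{sl}_{n+1}$, and let $N$ exceed all row lengths of $\bb$. Draw $n+1$ horizontal \emph{rails}, directed to the right, with vertices $(p,r)$, $0\le r\le N$. Identify their left ends to one vertex $o$, and call the right end of rail $p$ the terminal $p$. Each row $s$ gives a \emph{rung} directed from $(a(s),r(s))$ to $(a(s)+1,r(s))$. This network is planar, with $o,1,\dots,n+1$ in cyclic order on the outer face.

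For $\theta\in\bz^{n+1}$, a \emph{$\theta$-flow} is an integer flow from $o$ which delivers the entries of $\theta$ to the terminals. It has value $0$ or $1$ on rungs and any value on rail edges. It is determined by the set $S$ of rungs used, and its values on the $r$-th rail edges form the vector $\theta+\gamma_r(S)$. Let its cost be half the sum of the squares of the rail values, minus $\sum_{s\in S}z_s$. Then
$$\cost=\tfrac N2|\theta|^2-f_\theta(S),$$
with the norm of $\bz^{n+1}$. The difference $\Phi'-\Phi$ of two flows is a sum of unit flows along paths and cycles, each agreeing with it in sign on every edge. If an integer flow $\chi$ lies between $0$ and $\Phi'-\Phi$ on every edge, convexity gives
\begin{equation}\label{exch}
\cost(\Phi+\chi)+\cost(\Phi'-\chi)\le\cost(\Phi)+\cost(\Phi').
\end{equation}

\begin{lem}\label{A2}
In type $A_2$, linear interpolation of $F_\bb$ on alcoves defines a bijection $\bb\mapsto\tau$ onto $\cm$. We have $\tau[\emptyset,a]=\bb_a$ and $\tau[a',a]=\bb_a+\mu_{a'}$ for $\{a,a'\}=\{1,2\}$.
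\end{lem}
\begin{proof}
Fix $\theta$. For $X\subseteq\{1,2,3\}$ let $t_X$ be the value of $F_\bb$ at $\theta+\sum_{p\in X}\epsilon_p$, and let $\Phi_X$ be a corresponding flow of least cost. The terms $\frac N2|\cdot|^2$ cancel in all the comparisons below.

The difference $\Phi_{ij}-\Phi_\emptyset$ contains a path from $o$ to $i$. So \eqref{exch} gives $t_i+t_j\ge t_\emptyset+t_{ij}$, which says that the bends are non-negative. At the vertex $\theta$ we have
$$c_1=t_1+t_2-t_\emptyset-t_{12},\qquad c_3=t_2+t_3-t_\emptyset-t_{23},\qquad c_2'=t_1+t_3-t_\emptyset-t_{13}.$$
Thus \eqref{tp} reads
$$t_2+t_{13}=\max\{t_1+t_{23},\ t_3+t_{12}\}.$$
The difference $\Phi_{13}-\Phi_2$ contains a path from $2$ to $1$ or to $3$, and \eqref{exch} gives the inequality $\le$. The difference $\Phi_{23}-\Phi_1$ contains a path from $1$ to $2$. Indeed, otherwise it contains paths from $1$ to $3$ and from $o$ to $2$, which meet by planarity and can be reconnected. Hence $t_2+t_{13}\ge t_1+t_{23}$, and symmetrically $t_2+t_{13}\ge t_3+t_{12}$.

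The slopes are bounded and integral, so $\tau\in\cm$. Letting $\theta_{a'}\to\pm\infty$ in $F_\bb$ gives the two formulas. Bijectivity follows from Lemmas~\ref{param} and~\ref{sl2}.
\end{proof}

\subsection{}
We return to an arbitrary simply-laced $\lie g$.

\begin{thm}\label{bij}
For every labelled configuration $\bb$ there is a unique $\tau_\bb\in\cm$ with $\tau_\bb[\emptyset,a]=\bb_a$ for all $a$. The map $\bb\mapsto\tau_\bb$ is a bijection preserving bidegrees, $\tau_{\bb^*}=\tau_\bb^*$, and
$$\tau_\bb(\theta)=F_\bb(\theta)\qquad\text{for all }\theta\in P.$$
\end{thm}
\begin{proof}
Let $\tau\in\cm$, and define $\bb$ by $\bb_a=\tau[\emptyset,a]$. For $a\notin K$ and $a'\in K$, consider $\tau[K\setminus\{a'\},\{a,a'\}]$. If $a,a'$ are adjacent, Lemma~\ref{A2} applies to it. Otherwise it is a sum of two functions of one variable. Induction on $|K|$ gives
\begin{equation}\label{shift}
\tau[K,a]=\bb_a+\{\text{rows of }\bb\text{ at the nodes of }K\text{ adjacent to }a\}.
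\end{equation}
So $\bb$ and the tuple of Lemma~\ref{param} determine each other, and their bidegrees agree. This proves bijectivity. Further, $\tau^*[\emptyset,a]=\tau[I\setminus\{a\},a]^*$, which is $(\bb^*)_a$ by \eqref{shift} and by \eqref{Fdual} in rank one.

We prove the last formula by induction on the height of $\gamma$. Let $\bb$ be non-empty. Then $\sum_s(z_s+z^*_s)=2e(\bmu)>0$, so some row $s$, at a node $a$ say, has $z_s>\theta_ar(s)$ or $z_s^*>-\theta_ar(s)$. By \eqref{Fdual} we may replace $(\bb,\theta)$ by $(\bb^*,-\theta)$, so assume the former. Then $F_{\bb_a}(\theta_a-1)>0$. Hence the largest $k$ at which $\tau[\emptyset,a]$ bends satisfies $k\ge\theta_a$.

Use Lemma~\ref{param} for an ordering beginning with $a$. Lower the bend of the first entry at $k$ by one and keep the other entries. This defines $\tau'=\tau_{\bb'}$. We claim that
\begin{equation}\label{half}
\tau(\omega)=\tau'(\omega)+k-\omega_a\qquad\text{if }\omega_a\le k.
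\end{equation}
The two sides agree just after a large standard path crosses $H_{\alpha_a,k}$, and they have the same bends from there on. Any given $\omega$ with $\omega_a<k$ lies coordinatewise between such a point and the end of the path. So the claim follows from Lemma~\ref{gallery}(1) and continuity.

By \eqref{half}, $\tau[a,a']=\tau'[a,a']$ for $a'\ne a$. By \eqref{shift}, the configurations $\bb$ and $\bb'$ have the same rows away from $a$. Their labels $z_s,z_s'$ agree except at the neighbours $a'$ of $a$, where $\bb_{a'}+\mu_a=\bb'_{a'}+\mu'_a$.

Fix a set $T$ of rows away from $a$, and let $U$ consist of its rows at neighbours of $a$. The maximum of $f_\theta(S)$ over all $S$ which agree with $T$ away from $a$ is $f_\theta(T)+F_{\bb_a+U}(\theta_a)$. Therefore $F_\bb(\theta)=F_{\bb'}(\theta)+k-\theta_a$ will follow from
\begin{equation}\label{reduce}
\sum_{s\in U}z_s+F_{\bb_a+U}(\theta_a)=\sum_{s\in U}z'_s+F_{\bb'_a+U}(\theta_a)+k-\theta_a .
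\end{equation}
Form two configurations of type $A_2$, with $\bb_a$ and $\bb_a'$ respectively at the first node. At the second node place all rows of $U$, with the labels $z_s$ and $z_s'$ respectively. By Lemma~\ref{A2}, the corresponding elements of $\cm$ are related as $\tau$ and $\tau'$ are. Now \eqref{reduce} is \eqref{half} for this pair, evaluated at $(\theta_a,\theta_2)$ with $\theta_2\ll0$. Together with \eqref{half} and the induction hypothesis, this gives $\tau(\theta)=F_\bb(\theta)$.
\end{proof}

\section{Truncations of local Weyl modules}\label{section5}
\subsection{}
Let $\cm^+$ consist of the $\tau\in\cm$ which are affine on the union of the alcoves below $A_-$. Along a complete gallery through $A_-$, this means that $c_{\alpha,k}=0$ for $k<0$. By Proposition~\ref{known}(2) and Lemma~\ref{gallery}, each $\tau\in\cm^+$ coincides on $\mathcal R$ with $h_g$ for a unique $g=g_\tau\in\mathbf B$, which has the same bidegree.

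If $\omega$ is far inside $E^+$, then $\tau(\omega)=0$ while $f_\omega>0$ on the bidegrees of $t\lie b[t]$. So $g_\tau$ kills $\bu(\hat{\lie n})\,t\lie b[t]$, which is a complement of $\bu^-$. In each bidegree the $g_\tau$ are as numerous as the PBW monomials of $\bu^-$. Hence they restrict to a basis of the graded dual of $\bu^-$.

Fix a complete gallery through $A_-$. Order the PBW monomials $x^\bc=\prod x_{\alpha,k}^{c_{\alpha,k}}$ so that walls crossed earlier stand further to the right, and let $\tau_\bc\in\cm^+$ have the bends $\bc$.

\begin{lem}\label{adapted}
\begin{enumerate}
\item We have $g_{\tau_\bc}(x^\bc)\ne0$.
\item For $\omega\in\mathcal R$ and $m\ge0$, the annihilator of $\mathcal I(\omega,m)$ is spanned by the $g_\tau$ with $\tau(\omega)\le m$.
\item The annihilator of $\lie n^-\bu^-$ is spanned by the $g_\tau$ with $\tau^*=0$ on $\mathcal R$.
\end{enumerate}
\end{lem}
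\begin{proof}
Let $\omega\in\mathcal R$ lie in a closed alcove of the gallery. The walls crossed before this alcove give a right factor of $x^\bc$ on which $f_\omega$ equals $\tau_\bc(\omega)$. By Proposition~\ref{known}(1), $g_\tau(x^\bc)\ne0$ therefore implies $\tau_\bc\le\tau$ on all these alcoves. This relation is a partial order. In each bidegree the pairing matrix is thus triangular and invertible, which proves (1).

For (2), take a gallery through $\omega$. The $g_\tau$ with $\tau(\omega)\le m$ kill $\mathcal I(\omega,m)$, and this ideal contains every $x^\bc$ with $\tau_\bc(\omega)>m$. Comparing dimensions proves (2).

For (3), take a gallery through $A_0$. Then $\lie n^-\bu^-$ is spanned by the $x^\bc$ with some $c_{\alpha,0}>0$. In bidegree $(\gamma,d)$ these are the $\bc$ with $\tau_\bc(\omega)>f_\omega(\gamma,d)$ on $A_0$, and they form an upper set for the partial order. So the annihilator is spanned by the remaining $g_\tau$. For these, $\tau$ is affine on the union $-\mathcal R$ of the alcoves below $A_0$, that is, $\tau^*=0$ on $\mathcal R$.
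\end{proof}

\subsection{}
\begin{prop}\label{weyl}
The dual of $W(\lambda)/\lie n^-W(\lambda)$ has the basis $g_{\tau_\bb}$, where $\bb$ runs over the rigged configurations for $\lambda$.
\end{prop}
\begin{proof}
The vectors $x_{a,0}^{\lambda_a+1}w_\lambda$ in the induced module are weight vectors killed by $\lie n^+$. So $W(\lambda)$ is the quotient of $\bu(\hat{\lie n})$ by the left ideal generated by $t\lie b[t]$ and the $x_{a,0}^{\lambda_a+1}$. By Proposition~\ref{known}(3) and Lemma~\ref{adapted}(3), the dual in question is spanned by some of the $g_\tau$. In view of \eqref{levelone}, it suffices to show that each such $\tau=\tau_\bb$ comes from a rigged configuration.

Let $s$ be a row at the node $a$. Choose $\theta\in P\cap\mathcal R$ with $\theta_a=-1$ and all other coordinates large. Then $0=\tau^*(\theta)=F_{\bb^*}(\theta)\ge z_s^*$.

It remains to show that $z_s\le\lambda_a$. Let $c_j$ be the bends of $\tau[\emptyset,a]$. By Lemma~\ref{sl2}, it is enough to prove $Z_k\le\lambda_a$ for all $k\ge0$. Put $X=\prod_{j\ge k}x_{a,j}^{c_j}$. Take a gallery which lowers $\omega_a$ into the interval $(-1,0)$ while the other coordinates are large, and then proceeds to $A_-$. Lemma~\ref{adapted}(1) gives $v\in\bu^-$ with $g_\tau(vX)\ne0$. On the other hand, by Lemma~\ref{adapted}(2), a monomial $X'=\prod_j x_{a,j}^{c'_j}$ has $g_\tau(vX')=0$ unless
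\begin{equation}\label{dom}
\sum_jc'_j(j-i)_+\le\sum_jc_j(j-i)_+\qquad\text{for }i=k,\,k+1.
\end{equation}

Let $y=y_1t+\sum_{j\ge k+2}y_jt^j$, and let $u$ be a scalar. The Gauss decomposition in $SL_2(\mathbb C[[t]])$ gives the following form of Garland's identity:
$$\exp(x_a^+\otimes y)\exp(u\,x_{a,0})w_\lambda=\exp\Big(x_a^-\otimes\frac u{1+uy}\Big)w_\lambda .$$
The left side has degree at most $\lambda_a$ in $u$. Put $N=kc_k+(k+1)c_{k+1}$, and let $Y\in\bu^-$ be the coefficient of $u^{Z_k}y_1^N\prod_{j\ge k+2}y_j^{c_j}$ in the exponential on the right. If $Z_k>\lambda_a$, then $Yw_\lambda=0$, so $g_\tau(vY)=0$.

The monomials of $Y$ arise by distributing the variables $y_j$ among $\sum_{j\ge k}c_j$ boxes, where a box whose indices add up to $m$ gives the factor $x_{a,m}$. All contributions have the same sign, and $X$ occurs. Suppose that a monomial $X'$ of $Y$ satisfies \eqref{dom}. The case $i=k+1$ forces each $y_j$ with $j\ge k+2$ to be alone in its box, and forces the other $c_k+c_{k+1}$ boxes to have indices at most $k+1$. The case $i=k$ allows at most $c_{k+1}$ of those indices to equal $k+1$. Since they add up to $N$, we get $X'=X$. So $g_\tau(vY)$ is a non-zero multiple of $g_\tau(vX)$, and therefore $Z_k\le\lambda_a$.
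\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{trunc}]
Put $V=W(\lambda;\phi)$. By \eqref{ideal}, the dual of $V/\lie n^-V$ is the intersection of the space in Proposition~\ref{weyl} with the annihilators of the ideals $\mathcal I(\omega,\phi(\omega))$. Each of these spaces is spanned by a subset of one and the same basis. By Lemma~\ref{adapted}(2), the intersection is spanned by the $g_{\tau_\bb}$ with $\bb$ rigged and $\tau_\bb\le\phi$ on $E^+$. The second statement follows from Theorem~\ref{bij}.
\end{proof}

\section{Classical decompositions of Demazure modules}\label{section6}
In this section $\lie g=\lie{sl}_{n+1}$ and $D=D(\ell,\lambda)$.

\subsection{}
\begin{lem}\label{bounds}
Let $(\theta,\rho)$ be an $\ell$-division of $\lambda$, and let $p\ne p'$. The bidegrees of $D$ satisfy
\begin{equation}\label{four}
f_\theta\le0,\qquad f_{\theta-\epsilon_p}\le\rho_p,\qquad f_{\theta+\epsilon_{p'}}\le\ell-\rho_{p'},\qquad f_{\theta-\epsilon_p+\epsilon_{p'}}\le\rho_p+\ell-\rho_{p'} .
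\end{equation}
\end{lem}
\begin{proof}
Write the weights of $L$ as $\hat\lambda-\gamma+d\delta$. Let $\eta\in P$ satisfy $|(\lambda-\ell\eta,\alpha)|\le\ell$ for all roots $\alpha$. Then $\eta$ and $\lambda/\ell$ lie in one closed alcove. The affine roots on which $f_\omega$ is positive, for $\omega$ inside this alcove, form a positive system for which $\hat\lambda$ is dominant. Being extremal, $\hat\lambda$ is the highest weight for that system. Hence $f_\eta\le0$ on all weights of $L$.

Let $\beta$ be a root. Applying the last inequality to the reflection of a weight in the affine root $-\beta+((\eta,\beta)-1)\delta$, we obtain
$$f_{\eta-\beta}\le(\lambda-\ell\eta,\beta)+\ell .$$
The choice $\eta=\theta$ gives the first and fourth bounds. For the second, take $\eta=\theta-\epsilon_v$ with $\rho_v$ minimal, and $\beta=\epsilon_p-\epsilon_v$ if $p\neq v$. For the third, take $\eta=\theta+\epsilon_v$ with $\rho_v$ maximal, and $\beta=\epsilon_v-\epsilon_{p'}$ if $p'\ne v$.
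\end{proof}

\subsection{}
Among the bounds \eqref{four}, for all $\ell$-divisions, we retain two families:
\begin{enumerate}
\item[(a)] the second bound, when $\theta-\epsilon_p$ is dominant;
\item[(b)] the fourth bound, when $p<p'$ and $\theta-\epsilon_p+\epsilon_{p'}$ is dominant.
\end{enumerate}
Let $\phi_0(\omega)$ be the least retained bound for $f_\omega$, and $\infty$ if there is none.

\begin{lem}\label{cut}
We have $D=W(\lambda;\phi_0)$.
\end{lem}
\begin{proof}
By Lemma~\ref{bounds}, $D$ is a quotient of $V=W(\lambda;\phi_0)$. The stabilizer of $\theta$ in the Weyl group makes any $\theta-\epsilon_p$ dominant. It also makes $\theta-\epsilon_p+\epsilon_{p'}$ dominant when $(\theta,\epsilon_p-\epsilon_{p'})\ge2$. Since $(\lambda,\epsilon_p-\epsilon_v)=\rho_p-\rho_v$ whenever $(\theta,\epsilon_p-\epsilon_v)=0$, equation \eqref{winv} shows that $V$ satisfies the bounds \eqref{four} for all these weights.

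Let $\alpha=\epsilon_p-\epsilon_{p'}\in R^+$, and take the division with $\rho_p=0$. Then $(\theta,\alpha)=s_\alpha$ and $\rho_{p'}=\ell-m_\alpha$. So $f_{\theta-\epsilon_p}\le0$ on $V$, and $f_{\theta-\alpha}\le m_\alpha$ if $s_\alpha\ge2$. As
$$f_{\theta-\epsilon_p}(\alpha,s_\alpha)=1=f_{\theta-\alpha}(\alpha,s_\alpha-1),$$
the relations \eqref{rel} hold in $V$.
\end{proof}

\subsection{}
We say that a chain on $[i,j]$ goes from rail $i$ to rail $j+1$.

\begin{lem}\label{paths}
Let $\theta\in P$, and suppose that $f_\theta(C)\le0$ for all chains $C$ of $\bb$. Then $F_\bb(\theta)=0$, and the following hold for all rails $p,p'$.
\begin{enumerate}
\item The maximum $F_\bb(\theta-\epsilon_p)$ is attained at $\emptyset$ or at a chain starting on rail $p$.
\item The maximum $F_\bb(\theta+\epsilon_{p'})$ is attained at $\emptyset$ or at a chain ending on rail $p'$.
\item For $p<p'$, either $F_\bb(\theta-\epsilon_p+\epsilon_{p'})$ is attained at a chain from rail $p$ to rail $p'$, or it is at most $F_\bb(\theta-\epsilon_p)+F_\bb(\theta+\epsilon_{p'})$.
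\end{enumerate}
\end{lem}
\begin{proof}
Let $\Phi$ be the $\theta$-flow using no rung, and let $\Phi'$ be a flow of least cost for one of the four weights in question. The paths and cycles of $\Phi'-\Phi$ traverse rungs only forwards. So each simple cycle $\chi$ passes through $o$, its rungs form a chain $C$, and
$$\cost(\Phi+\chi)-\cost(\Phi)=-f_\theta(C)\ge0 .$$
By \eqref{exch} we may remove all cycles from $\Phi'$. What remains of $\Phi'-\Phi$ is zero, or a simple path from $p$ to $o$, from $o$ to $p'$, or from $p$ to $p'$. The rungs of a path which does not have $o$ as an interior vertex form a chain or the empty set. If the path from $p$ to $p'$ passes through $o$, split it there and apply \eqref{exch}.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{main}]
For a chain $C$ on $[i,j]$ we have $e(C)=r_i+\sum_{a=i}^{j-1}(r_{a+1}-r_a)_+$. Hence \eqref{chain} reads
\begin{equation}\label{chain2}
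f_\theta(C)+(r_i-\rho_i)_++(r_j+\rho_{j+1}-\ell)_+\le0 .
\end{equation}
Since $(\epsilon_i,\gamma(C))=r_i$ and $(\epsilon_{j+1},\gamma(C))=-r_j$, this says that the bidegree of $C$ satisfies all four bounds \eqref{four} for $p=i$ and $p'=j+1$. By Theorem~\ref{trunc} and Lemma~\ref{cut}, we must show that a rigged configuration $\bb$ satisfies the inequalities \eqref{chain2} if and only if $\tau_\bb\le\phi_0$.

Suppose that $\tau_\bb\le\phi_0$, so that $g_{\tau_\bb}$ is a functional on $D$. If $\theta_i+\dots+\theta_j>0$, the four weights in \eqref{four} lie in $\mathcal R$. By Lemma~\ref{bounds}, the corresponding ideals $\mathcal I(\omega,m)$ kill the generator of $D$. Lemma~\ref{adapted}(2) and Theorem~\ref{bij} show that $F_\bb$ satisfies the four bounds. This gives \eqref{chain2}.

Conversely, assume \eqref{chain2} and fix a division $(\theta,\rho)$. We first check that $f_\theta(C)\le0$ also for chains with $\theta_i=\dots=\theta_j=0$; that is, $d(C)\le0$. If $\lambda_i=0$, then $z_{s_i}\le0$, and deleting the first row does not decrease $d(C)$. So we may assume $\lambda_i>0$. We have $\lambda_i+\dots+\lambda_j=\rho_i-\rho_{j+1}<\ell$. Therefore the division $(\theta',\rho')$ with $\rho'_i=0$ has $\theta'_i=1$ and $\theta'_{i+1}=\dots=\theta'_j=0$. Its inequality \eqref{chain2} gives $d(C)\le0$.

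Thus Lemma~\ref{paths} applies. In case (a), dominance gives $\theta_p>0$ or $p=n+1$. In case (b), it gives $\theta_p>0$ and $\theta_{p'-1}>0$. So \eqref{chain2} holds for every chain occurring in Lemma~\ref{paths}. In case (a) we get $F_\bb(\theta-\epsilon_p)\le\rho_p$. In case (b) we get this bound and $F_\bb(\theta+\epsilon_{p'})\le\ell-\rho_{p'}$, and then
$$F_\bb(\theta-\epsilon_p+\epsilon_{p'})\le\rho_p+\ell-\rho_{p'} .$$
Hence $\tau_\bb\le\phi_0$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Corollary~\ref{leveltwo}]
For a chain of rows of length one with $\gamma(C)=\beta$, the inequalities \eqref{chain2} and $z_s\le\lambda_{a(s)}$ give
\begin{equation}\label{ones}
\sum_{s\in C}z_s\le\lceil(\lambda,\beta)/2\rceil .
\end{equation}
The conditions of the corollary are special cases of \eqref{ones}. They imply all cases, as one sees by cutting a chain into intervals $[i_j,i_{j+1}]$ and single rows, of which at most one lies at an odd node.

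It remains to deduce \eqref{chain2} from \eqref{ones} and $z_s\le\lambda_{a(s)}$. Suppose that the longest rows of $C$ have length $r\ge3$, and shorten them by one box, keeping the labels. Then $f_\theta(C)$ increases by $\frac12|\gamma_r(C)|^2+(\theta,\gamma_r(C))$. This is at least $1$, and at least $2$ if both end rows are shortened. So the left side of \eqref{chain2} does not decrease, and we may assume that all lengths are $1$ or $2$.

A row of length two at the node $a$ has $z_s\le2\theta_a+\rho_a-\rho_{a+1}$. Consider a maximal run of rows of length one, from rail $p$ to rail $p'$. By \eqref{ones}, its labels add up to at most $(\theta,\epsilon_p-\epsilon_{p'})+(\rho_p-\rho_{p'})+\rho_{p'}$. Exactly $e(C)-r_i$ of these runs end before rail $j+1$, and $\rho_{p'}\le1$. Adding up, we obtain
$$f_\theta(C)\le-(r_i-\rho_i)-(r_j-1)\rho_{j+1},$$
which is \eqref{chain2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{alcove}]
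Let $\phi$ be $0$ at the vertices of $A$, which lie in $P^+$, and $\infty$ elsewhere. Every vertex has $(\theta,\alpha)\ge\xi_\alpha-1$, and for each $\alpha$ equality holds at some vertex. So the relations of $M_{\boldsymbol\xi,\lambda}$ hold in $W(\lambda;\phi)$.

Conversely, the action of $\lie h[t]$ shows that $x_{\alpha,k}$ kills the generator of $M_{\boldsymbol\xi,\lambda}$ for all $k\ge\xi_\alpha$, hence whenever $f_\theta(\alpha,k)>0$. By the PBW theorem, $f_\theta\le0$ on $M_{\boldsymbol\xi,\lambda}$. Thus $M_{\boldsymbol\xi,\lambda}=W(\lambda;\phi)$, and the result follows from Theorem~\ref{trunc} and Lemma~\ref{paths}.
\end{proof}

\end{document}
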